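\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cp}{\mathrm{cap}}

\begin{document}
\title{On two questions of Peres and Sousi for the Wiener sausage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Two questions of Peres and Sousi are answered. It is shown that a non-constant drift strictly increases the expected measure of the convex hull of Brownian motion in $\R^d$, $d\ge 1$. Every intrinsic volume of the convex hull of a Wiener sausage is stochastically smallest when the generating sets are replaced by centred balls of the same measure. For the measure of the sausage itself this stochastic domination fails in every dimension $d\ge 2$, even for smoothly varying balls. Sharp lower bounds are also obtained for the moments of the Newtonian capacity of a sausage with drift, and of the logarithmic capacity of a planar sausage generated by connected sets.
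\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} 60J65, 60D05, 52A40, 31B15, 30C85.\\
\textbf{Keywords}: Wiener sausage, convex hull, intrinsic volume, stochastic domination, capacity.

\section{Introduction}\label{sec1}

This paper is concerned with minimisation problems for the Wiener sausage and its convex hull. Let $\beta$ be standard Brownian motion in $\R^d$ with $\beta(0)=0$, and fix $t>0$. A family $D=(D_s)_{0\le s\le t}$ of non-empty open subsets of $\R^d$ generates the sausage
\begin{equation*}
W(D)=\bigcup_{0\le s\le t}\big(\beta(s)+D_s\big).
\end{equation*}
We write $|A|$ for the Lebesgue measure of $A$, $\co(A)$ for its convex hull, $B(x,r)$ for the open ball with centre $x$ and radius $r$, and $\omega_d=|B(0,1)|$. If all $D_s$ have finite measure, then $D^*$ denotes the family of balls $D^*_s=B(0,r_s)$ with $|D_s^*|=|D_s|$.

The intrinsic volumes $V_0,\dots,V_d$ of a compact convex set $K$ are the coefficients in Steiner's formula
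\begin{equation*}
|K+B(0,r)|=\sum_{j=0}^d\omega_{d-j}V_j(K)r^{d-j},\quad r>0.
\end{equation*}
See \cite[Chapter 4]{S}. Throughout we fix $a_1,\dots,a_d\ge 0$, and put for any non-empty set $A\subset\R^d$,
\begin{equation}\label{e1}
V(A)=\sup\Big\{\sum_{j=1}^d a_jV_j(\co(F)):\ F\subset A,\ F \textup{ finite and non-empty}\Big\}.
\end{equation}
The measure, the perimeter and the mean width of $\co(A)$ are special cases. The set function $V$ is increasing, and is unchanged if $A$ is replaced by its closure or by its convex hull. All functionals of the path considered below are lower semicontinuous on $C([0,t];\R^d)$, and hence are random variables.

Peres and Sousi \cite[Theorem 1.1]{PS} proved that
\begin{equation}\label{e2}
\E|W(D)|\ge \E|W(D^*)|.
\end{equation}
The choice $D_s=B(f(s),r)$ shows that a drift $f$ cannot decrease the expected measure of the sausage, as had been conjectured in \cite{PSSS}. An extension of \eqref{e2} to L\'evy processes was obtained in \cite{DSS}. The following two questions were left open in \cite[Section 5, items 2 and 4]{PS}.
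\begin{enumerate}
\item[(Q1)] Let $f$ be measurable. Is $\E|\co((\beta+f)[0,t])|$ minimal for $f=0$?
\item[(Q2)] Can \eqref{e2} be strengthened to
\begin{equation}\label{e3}
\Pa(|W(D)|\ge\alpha)\ge\Pa(|W(D^*)|\ge\alpha)\quad\textup{for all }\alpha\,?
\end{equation}
\end{enumerate}

We show that the answer to (Q1) is yes, and that the answer to (Q2) is no. However, \eqref{e3} does become true on passing to convex hulls.

\begin{theorem}\label{the1}
If $d\ge1$, and if $D$ is a family of non-empty open sets with finite measure, then
\begin{equation}\label{e4}
\Pa\big(V(W(D))\le\alpha\big)\le\Pa\big(V(W(D^*))\le\alpha\big),\quad \alpha\ge0.
\end{equation}
\end{theorem}

\begin{theorem}\label{the2}
Let $d\ge 1$, and let $f:[0,t]\to\R^d$ be any function.
\begin{enumerate}
\item[\textup{(i)}] For every $\alpha\ge 0$ the map $\lambda\mapsto\Pa\big(V((\beta+\lambda f)[0,t])\le\alpha\big)$ is non-increasing on $[0,\infty)$.
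\item[\textup{(ii)}] We have
\begin{equation}\label{e5}
\E|\co((\beta+f)[0,t])|\ge\E|\co(\beta[0,t])|,
\end{equation}
with equality if and only if $f$ is constant.
\end{enumerate}
\end{theorem}

The right-hand side of \eqref{e5} was computed in \cite{E}, and equals $(\pi t/2)^{d/2}\,\Gamma(1+\frac d2)^{-2}$.

Theorem \ref{the3} below shows that the left-hand side of \eqref{e3} can be arbitrarily close to $0$ while the right-hand side is arbitrarily close to $1$.

\begin{theorem}\label{the3}
Let $d\ge2$, $t>0$ and $0<\eta<1$. There exist $\alpha>0$ and smooth functions $f:[0,t]\to\R^d$, $r:[0,t]\to(0,\infty)$ such that the balls $D_s=B(f(s),r(s))$ satisfy
\begin{equation}\label{e6}
\Pa\big(|W(D)|<\alpha<|W(D^*)|\big)\ge1-\eta.
\end{equation}
\end{theorem}

The effect of a drift on capacity is as in \eqref{e2}. For $d\ge3$ we normalise the Newtonian capacity of a compact set $K$ by
\begin{equation*}
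\cp(K)^{-1}=\inf_\mu I(\mu),\qquad I(\mu)=\iint|x-y|^{2-d}\mu(dx)\mu(dy),
\end{equation*}
where $\mu$ ranges over the probability measures on $K$. The capacity of an open set is the supremum of the capacities of its compact subsets.

\begin{theorem}\label{the4}
Let $d\ge3$, and let $D_s=B(f(s),r_s)$ with arbitrary $f(s)\in\R^d$ and $r_s>0$. Then
\begin{equation*}
\E\big(\cp(W(D))^p\big)\ge\E\big(\cp(W(D^*))^p\big),\quad p>0.
\end{equation*}
\end{theorem}

The proofs of Theorems \ref{the1} and \ref{the2} combine two classical tools. One is the convexity of volume along the linear parameter systems of Rogers and Shephard \cite{RS}. The other is the log-concavity argument behind Anderson's inequality \cite{A}. Convexity of this kind was used by Groemer \cite{G} for random polytopes. The closest precedents for \eqref{e4} are the stochastic isoperimetric inequalities of Paouris and Pivovarov \cite{PP}, where the laws of independent random points are symmetrised. Here the points are dependent, their law is kept fixed, and the sets attached to them are symmetrised.

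Theorems \ref{the1}--\ref{the4} are proved in Section \ref{sec2}. In Section \ref{sec3} we obtain a planar counterpart of Theorem \ref{the4} which allows connected sets of any shape. Section \ref{sec4} contains examples, and states the variants of (Q2) which remain undecided.

\section{Proofs of Theorems \ref{the1}, \ref{the2}, \ref{the3} and \ref{the4}}\label{sec2}

We begin with the two tools mentioned above, in the form in which they are needed.

\begin{lemma}\label{lem1}
Let $e\in\R^d$, let $(x_a)_{a\in J}$ be a non-empty family of points in $\R^d$, and let $z_a:\R^k\to\R$, $a\in J$, be affine functions. Then
\begin{equation*}
u\mapsto V\big(\{x_a+z_a(u)e:\,a\in J\}\big)
\end{equation*}
is convex and lower semicontinuous from $\R^k$ to $[0,\infty]$.
\end{lemma}

\begin{proof}
By \eqref{e1} we may assume that $J$ is finite, in which case the function is continuous. By Kubota's formula \cite[Section 5.3]{S}, $V_j$ is a constant multiple of the mean $j$-dimensional measure of the projections onto $j$-dimensional subspaces. The projected points move parallel to the projection of $e$. So it suffices to treat $V_d$, in any dimension. The case $e=0$ is trivial, and we may take $e$ to be the first coordinate vector and $x_a=(0,x_a')$.

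The projection $Q$ of the convex hull onto $e^\perp$ does not depend on $u$. The chord above $x'\in Q$ has length
\begin{equation*}
\max_\lambda\sum_a\lambda_az_a(u)-\min_\lambda\sum_a\lambda_az_a(u),
\end{equation*}
where $\lambda$ ranges over the probability vectors with $\sum_a\lambda_ax'_a=x'$. This length is convex in $u$, and so is its integral over $Q$.
\end{proof}

\begin{lemma}\label{lem2}
Let $Y$ be a centred, possibly degenerate, Gaussian vector in $\R^N$. Let $F:\R^N\times\R\to[0,\infty]$ be convex and lower semicontinuous, with $F(-y,-\tau)=F(y,\tau)$. Then $\tau\mapsto\Pa(F(Y,\tau)\le\alpha)$ is non-increasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the law of $Y$, and let $C_\tau=\{y:F(y,\tau)\le\alpha\}$. These sets are closed, and $C_{-\tau}=-C_\tau$. If $0\le\tau<\sigma$, then $\tau=\theta\sigma+(1-\theta)(-\sigma)$ for some $\theta\in(0,1)$. By convexity, $C_\tau\supset\theta C_\sigma+(1-\theta)C_{-\sigma}$. Since $\gamma$ is symmetric and log-concave \cite{B},
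\begin{equation*}
\gamma(C_\tau)\ge\gamma(C_\sigma)^\theta\gamma(C_{-\sigma})^{1-\theta}=\gamma(C_\sigma).\qedhere
\end{equation*}
\end{proof}

The following approximation will be used three times. Given radii $r_s>0$, let $(s_i,\rho_i)_{i\ge1}$ be a dense sequence in $\{(s,\rho):0\le s\le t,\,0<\rho<r_s\}$, and put
\begin{equation}\label{e7}
Z_N=\bigcup_{i=1}^N\overline{B(\beta(s_i),\rho_i)},\qquad Z=\bigcup_{0\le s\le t}B(\beta(s),r_s).
\end{equation}
Then $Z_N\subset Z$. Since $\beta$ is continuous, the open balls $B(\beta(s_i),\rho_i)$ cover $Z$. Hence every compact subset of $Z$ lies in some $Z_N$, and
\begin{equation}\label{e8}
V(Z_N)\uparrow V(Z),\qquad \cp(Z_N)\uparrow\cp(Z),\quad N\to\infty.
\end{equation}

\medskip

\noindent{\it Proof of Theorem \ref{the1}.} For compact convex sets $K_1,\dots,K_N$ with non-empty interior let
\begin{equation*}
\Phi(K_1,\dots,K_N)=\Pa\Big(V\Big(\bigcup_{i=1}^N(\beta(s_i)+K_i)\Big)\le\alpha\Big).
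\end{equation*}
We show in (a) that $\Phi$ does not decrease under a simultaneous Steiner symmetrisation. We iterate this in (b), and pass to the limit $N\to\infty$ in (c).

\smallskip

\noindent(a) Let $H$ be a hyperplane through $0$. By rotation invariance we may assume that $H=\{x_1=0\}$. Write $\beta=(\beta_1,\beta')$, and
\begin{equation*}
K_i=\{(c_i(x')+w,x'):\ x'\in Q_i,\ |w|\le\ell_i(x')\},
\end{equation*}
where $Q_i$ is the projection of $K_i$ onto $H$. The Steiner symmetral $S_HK_i$ is obtained by replacing $c_i$ by $0$. Condition on $\beta'$, and define for $y\in\R^N$, $\tau\in\R$,
\begin{equation*}
F(y,\tau)=V\Big(\Big\{\big(y_i+\tau c_i(x')+w,\ \beta'(s_i)+x'\big):\ 1\le i\le N,\ x'\in Q_i,\ |w|\le\ell_i(x')\Big\}\Big).
\end{equation*}
By Lemma \ref{lem1}, $F$ is convex and lower semicontinuous. Replacing $(y,\tau)$ by $(-y,-\tau)$ reflects the set in $H$, so that $F(-y,-\tau)=F(y,\tau)$. The vector $Y=(\beta_1(s_i))_{i\le N}$ is centred, Gaussian, and independent of $\beta'$. We compare $\tau=1$ with $\tau=0$ in Lemma \ref{lem2}, and take the expectation over $\beta'$. This gives
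\begin{equation}\label{e9}
\Phi(K_1,\dots,K_N)\le\Phi(S_HK_1,\dots,S_HK_N).
\end{equation}

\smallskip

\noindent(b) Suppose that $|K_i|>\omega_d\rho_i^d$ for all $i\le N$. Every convex body has a sequence of successive Steiner symmetrals, in hyperplanes through $0$, which converges in the Hausdorff metric to the centred ball of the same measure \cite[Section 10.3]{S}. Hence finitely many symmetrisations turn $K_1$ into a set containing $\overline{B(0,\rho_1)}$. This inclusion, and the measures of the other sets, are preserved by all further symmetrisations. We may therefore treat $K_2,\dots,K_N$ in turn. By \eqref{e9} and the monotonicity of $V$,
\begin{equation}\label{e10}
\Phi(K_1,\dots,K_N)\le\Pa(V(Z_N)\le\alpha).
\end{equation}

\smallskip

\noindent(c) Since $|D_{s_i}|>\omega_d\rho_i^d$, there is a compact subset of $D_{s_i}$ whose convex hull $K_i$ satisfies the hypothesis of (b). We have $\beta(s_i)+K_i\subset\co(W(D))$. So \eqref{e10} gives
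\begin{equation*}
\Pa(V(W(D))\le\alpha)\le\Pa(V(Z_N)\le\alpha).
\end{equation*}
Since $Z=W(D^*)$, \eqref{e4} follows from \eqref{e8}.
\hspace*{\fill}$\square$

\medskip

\noindent{\it Proof of Theorem \ref{the2}.} (i) Let $(u_i,f(u_i))_{i\ge1}$ be a dense sequence in the graph of $f=(f_1,\dots,f_d)$. For $\tau\in[0,\infty)^d$ put $f^\tau=(\tau_1f_1,\dots,\tau_df_d)$. The points $\beta(u_i)+f^\tau(u_i)$ are dense in $(\beta+f^\tau)[0,t]$. Hence
\begin{equation}\label{e11}
\Pa\big(V((\beta+f^\tau)[0,t])\le\alpha\big)=\lim_{N\to\infty}\Pa\big(V(\{\beta(u_i)+f^\tau(u_i):i\le N\})\le\alpha\big).
\end{equation}
Fix $\tau_2,\dots,\tau_d$, and condition on $\beta'$. Let $x_i'$ consist of the last $d-1$ coordinates of $\beta(u_i)+f^\tau(u_i)$. By Lemma \ref{lem1} and reflection in $\{x_1=0\}$, the function
\begin{equation*}
(y,\tau_1)\mapsto V\big(\{(y_i+\tau_1f_1(u_i),x_i'):\,i\le N\}\big)
\end{equation*}
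satisfies the hypotheses of Lemma \ref{lem2}. So the left-hand side of \eqref{e11} is non-increasing in $\tau_1$, and by the same argument in each $\tau_k$. This implies (i).

\smallskip

\noindent(ii) Take $V(A)=|\co(A)|$. Inequality \eqref{e5} follows from (i) on integrating over $\alpha$, and equality holds for constant $f$.

Suppose that $f$ is not constant, say that $f_1$ is not. By the monotonicity in $\tau_2,\dots,\tau_d$ it suffices to prove strict inequality for the drift $(f_1,0,\dots,0)$. For $y:[0,t]\to\R$ let
\begin{equation*}
G(y)=|\co\{(y(s),\beta'(s)):\,0\le s\le t\}|.
\end{equation*}
The function $G$ is even, and is convex by Lemma \ref{lem1}. Now $\beta_1$ is the mean of $\beta_1+f_1$ and $\beta_1-f_1$, while $f_1$ is the mean of $\beta_1+f_1$ and $f_1-\beta_1$. Since $\beta_1$ is symmetric and independent of $\beta'$,
\begin{equation}\label{e12}
\E\,G(\beta_1+f_1)=\tfrac12\E\big(G(\beta_1+f_1)+G(\beta_1-f_1)\big)\ge\E\max\{G(\beta_1),G(f_1)\}.
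\end{equation}

Choose distinct times $v_0,\dots,v_d$ with $f_1(v_1)\ne f_1(v_0)$. Consider the determinant with rows
\begin{equation*}
\big(f_1(v_i)-f_1(v_0),\,\beta'(v_i)-\beta'(v_0)\big),\quad 1\le i\le d.
\end{equation*}
Its first column is non-zero, so it is a non-zero polynomial in a non-degenerate Gaussian vector. Hence $G(f_1)>0$ a.s. On the other hand
\begin{equation*}
G(\beta_1)\le 2\max_{s\le t}|\beta_1(s)|\cdot\mathcal{H}^{d-1}(\co(\beta'[0,t])),
\end{equation*}
where the last factor is $1$ if $d=1$. The maximum is independent of $\beta'$, and is less than any given $\varepsilon>0$ with positive probability. So $\Pa(G(\beta_1)<G(f_1))>0$. Since $\E\,G(\beta_1)<\infty$, the right-hand side of \eqref{e12} is strictly larger than $\E\,G(\beta_1)$.
\hspace*{\fill}$\square$

\medskip

\noindent{\it Proof of Theorem \ref{the3}.} We place one large ball at time $0$, and many small balls at times close to $t$. The drift spreads the small balls so that one of them almost certainly falls inside the large ball.

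\smallskip

\noindent(a) Choose $R,L>0$ such that $4R<|\beta(t)|<L$ with probability at least $1-\eta/4$. Choose $p_1,\dots,p_N\in\R^d$ such that the balls $B(p_i,R/4)$ cover $B(0,L)$. Next choose distinct times $u_1,\dots,u_N\in(0,t]$ so close to $t$ that
\begin{equation*}
\max_i|\beta(u_i)-\beta(t)|<R/4
\end{equation*}
with probability at least $1-\eta/4$. Finally choose $0<\varepsilon<R/4$ such that
\begin{equation*}
\min_{i\ne j}|\beta(u_i)-\beta(u_j)|>2\varepsilon
\end{equation*}
with probability at least $1-\eta/4$. Let $\Omega_0$ be the intersection of these three events. Let $f$ be a polynomial map with $f(0)=0$ and $f(u_i)=-p_i$, and put
\begin{equation*}
\alpha=\omega_d\big(R^d+(N-\tfrac12)\varepsilon^d\big).
\end{equation*}

On $\Omega_0$ the balls $B(0,R)$ and $B(\beta(u_i),\varepsilon)$, $1\le i\le N$, are pairwise disjoint. Hence
\begin{equation}\label{e13}
\Big|B(0,R)\cup\bigcup_{i=1}^NB(\beta(u_i),\varepsilon)\Big|=\omega_d(R^d+N\varepsilon^d)>\alpha.
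\end{equation}
On $\Omega_0$ there is also an index $i$ with $|\beta(t)-p_i|<R/4$. For this index $|\beta(u_i)+f(u_i)|<R/2$. So the compact set
\begin{equation*}
X=\overline{B(0,R)}\cup\bigcup_{i=1}^N\overline{B(\beta(u_i)+f(u_i),\varepsilon)}
\end{equation*}
satisfies
\begin{equation}\label{e14}
|X|\le\omega_d(R^d+(N-1)\varepsilon^d)<\alpha.
\end{equation}

\smallskip

\noindent(b) For $k\ge1$ define
\begin{equation*}
r_k(s)=\frac1k+Re^{-ks^2}+\varepsilon\sum_{i=1}^Ne^{-k(s-u_i)^2},\qquad X_k=\bigcup_{0\le s\le t}\overline{B(\beta(s)+f(s),r_k(s))}.
\end{equation*}
The functions $r_k$ decrease to $R$ at $0$, to $\varepsilon$ at each $u_i$, and to $0$ elsewhere. The sets $X_k$ are compact and decreasing. If $x\in\bigcap_kX_k$, then the non-empty compact sets $\{s:|x-\beta(s)-f(s)|\le r_k(s)\}$ are decreasing, and have a common point. It follows that
\begin{equation*}
\bigcap_kX_k=X\cup(\beta+f)[0,t].
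\end{equation*}
For $d\ge 2$ the Brownian path has measure $0$ a.s. By the Cameron--Martin theorem so does $(\beta+f)[0,t]$. See \cite[Sections 1.4 and 2.3]{MP}. Hence $|X_k|\downarrow|X|$ a.s. By \eqref{e14} there is a $k$ such that $\Omega_0\cap\{|X_k|<\alpha\}$ has probability at least $1-\eta$.

Let $r=r_k$. Then $W(D)\subset X_k$, while $W(D^*)$ contains the set in \eqref{e13}. This proves \eqref{e6}.
\hspace*{\fill}$\square$

\medskip

\noindent{\it Proof of Theorem \ref{the4}.} Fix the path $\beta$, and let $\mu$ be the equilibrium probability measure of the set $Z_N$ in \eqref{e7}. Write $\mu=\sum_{i\le N}\mu_i$, where $\mu_i\ge 0$ is carried by $\overline{B(\beta(s_i),\rho_i)}$. Let $U$ be a Haar distributed orthogonal matrix, independent of $\beta$. Translating each $\mu_i$ by $Uf(s_i)$ gives a probability measure $\mu^U$ on
\begin{equation*}
Z_N^U=\bigcup_{i=1}^N\overline{B(\beta(s_i)+Uf(s_i),\rho_i)}.
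\end{equation*}
The vector $U(f(s_i)-f(s_j))$ is uniformly distributed on a sphere centred at $0$, and $|\cdot|^{2-d}$ is superharmonic. Hence, writing $\E_U$ for the expectation over $U$,
\begin{equation*}
\E_UI(\mu^U)=\sum_{i,j}\iint\E_U\big|x-y+U(f(s_i)-f(s_j))\big|^{2-d}\mu_i(dx)\mu_j(dy)\le I(\mu).
\end{equation*}
By Jensen's inequality,
\begin{equation}\label{e15}
\E_U\big(\cp(Z_N^U)^p\big)\ge\E_U\big(I(\mu^U)^{-p}\big)\ge I(\mu)^{-p}=\cp(Z_N)^p.
\end{equation}
The set $U^{-1}Z_N^U$ is contained in the sausage generated by $D$ along $U^{-1}\beta$, which is again a standard Brownian motion. Taking expectations in \eqref{e15} gives
\begin{equation*}
\E\big(\cp(W(D))^p\big)\ge\E\big(\cp(Z_N)^p\big).
\end{equation*}
The assertion follows from \eqref{e8} by monotone convergence.
\hspace*{\fill}$\square$

\section{Logarithmic capacity}\label{sec3}

We now identify $\R^2$ with $\C$, and let $\cp$ stand for logarithmic capacity. For a compact set $K$,
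\begin{equation}\label{e16}
\log\cp(K)=\sup_\mu\iint\log|x-y|\,\mu(dx)\mu(dy),
\end{equation}
where $\mu$ ranges over the probability measures on $K$. Open sets are treated as before, so that \eqref{e8} remains valid. A disc of radius $r$ has capacity $r$, and P\'olya's inequality states that $|K|\le\pi\,\cp(K)^2$. See \cite[Chapter 5]{Ra}.

In the plane the sets $D_s$ in Theorem \ref{the4} need not be balls.

\begin{theorem}\label{the5}
Let $d=2$, let each $D_s$ be non-empty, open and connected, and let $r_s$ be real numbers with $0<r_s\le\cp(D_s)$. Then
\begin{equation}\label{e17}
\E\big(\cp(W(D))^p\big)\ge\E\Big(\cp\Big(\bigcup_{0\le s\le t}B(\beta(s),r_s)\Big)^p\Big),\quad p>0.
\end{equation}
In particular, if all $D_s$ have finite measure, then $\E(\cp(W(D))^p)\ge\E(\cp(W(D^*))^p)$.
\end{theorem}

\begin{proof}
We use the subharmonicity of capacity in holomorphic families, an idea which goes back to Yamaguchi \cite{Y}. Let $s_i,\rho_i,Z_N$ be as in \eqref{e7}. Since $D_{s_i}$ is open and connected, it contains a connected, finite union $K_i$ of closed squares with $c_i:=\cp(K_i)>\rho_i$.

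Let $\Psi_i$ be the conformal map of $\{|w|>1\}$ onto the unbounded component of $\C\setminus K_i$, with $\Psi_i(w)=c_iw+O(1)$ at infinity \cite[Section 5.2]{Ra}. The boundary of this component is a finite union of line segments. So $\Psi_i$ extends continuously to the unit circle, which it maps into $K_i$ \cite[Theorem 2.1]{Po}.

Fix the path $\beta$. For $|w|=1$ define
\begin{equation*}
z_i(w,\zeta)=\beta(s_i)+\zeta\,\Psi_i(w/\zeta),\quad 0<|\zeta|\le1,\qquad z_i(w,0)=\beta(s_i)+c_iw.
\end{equation*}
This function of $\zeta$ is holomorphic in the open unit disc and continuous on its closure. By the sub-mean value inequality,
\begin{equation}\label{e18}
\frac1{2\pi}\int_0^{2\pi}\log|z_i(w,e^{i\theta})-z_j(w',e^{i\theta})|\,d\theta\ge\log|z_i(w,0)-z_j(w',0)|.
\end{equation}

The equilibrium measure of $\tilde Z_N=\bigcup_{i\le N}\overline{B(\beta(s_i),c_i)}$ is carried by the boundary of this set. Hence it is the sum of the images under $z_i(\cdot,0)$ of measures $\nu_i\ge0$ on the unit circle. The sum of the images of the $\nu_i$ under $z_i(\cdot,e^{i\theta})$ is a probability measure on
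\begin{equation*}
Z_N^\theta=\bigcup_{i=1}^N\big(\beta(s_i)+e^{i\theta}K_i\big).
\end{equation*}
We integrate \eqref{e18} with respect to $\nu_i(dw)\nu_j(dw')$, and sum over $i,j$. Fubini's theorem applies because the integrands are bounded from above. By \eqref{e16},
\begin{equation*}
\frac1{2\pi}\int_0^{2\pi}\log\cp(Z_N^\theta)\,d\theta\ge\log\cp(\tilde Z_N)\ge\log\cp(Z_N).
\end{equation*}
By Jensen's inequality the mean over $\theta$ of $\cp(Z_N^\theta)^p$ is at least $\cp(Z_N)^p$. The set $e^{-i\theta}Z_N^\theta$ is contained in the sausage generated by $D$ along the Brownian motion $e^{-i\theta}\beta$. So $\E(\cp(W(D))^p)\ge\E(\cp(Z_N)^p)$, and \eqref{e17} follows from \eqref{e8}. The last assertion follows from P\'olya's inequality.
\end{proof}

\section{Examples and Optimality}\label{sec4}

The hypothesis $d\ge2$ in Theorem \ref{the3} cannot be dropped.

\begin{proposition}\label{prop1}
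If $d=1$ and $D_s=B(f(s),r(s))$, where $f$ and $r>0$ are continuous, then \eqref{e3} holds.
\end{proposition}

\begin{proof}
Both $W(D)$ and $W(D^*)$ are connected, and hence coincide with their convex hulls. The assertion follows from Theorem \ref{the1} with $V=V_1$.
\end{proof}

One may ask for which functions $\varphi$ inequality \eqref{e2} extends to
\begin{equation}\label{e19}
\E\,\varphi(|W(D)|)\ge\E\,\varphi(|W(D^*)|).
\end{equation}
The next example shows that a $C^2$ function with this property and polynomial growth has to be concave. In particular \eqref{e19} fails for every moment of order $p>1$.

\begin{proposition}\label{prop2}
Let $d\ge2$, and let $\varphi:[0,\infty)\to\R$ be continuous with at most polynomial growth. Suppose that $\varphi$ is $C^2$ near some $a>0$, and that $\varphi''(a)>0$. Then \eqref{e19} fails for some $t>0$ and some family of bounded, open, convex sets.
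\end{proposition}

\begin{proof}
Choose $0<v<a/2$ such that $\varphi''>0$ on $[a-v,a]$, and put $\psi(q)=\varphi(a)-\varphi(a-q)$. Then $\psi(q)<\psi'(0)q$ for $0<q\le v$. For bounded open sets $A,A'$ with $|A|=a-v$ and $|A'|=v$ let
\begin{equation*}
q(x)=|A\cap(x+A')|,\qquad J(A,A')=\int_{\R^d}\psi(q(x))\,dx.
\end{equation*}
Since $\int q=(a-v)v$, we have $J(A,A')<\psi'(0)(a-v)v$. For the cuboids
\begin{equation*}
A_k=(0,k)\times\big(0,\tfrac{a-v}{k}\big)\times(0,1)^{d-2},\qquad A_k'=\big(0,\tfrac vk\big)\times(0,k)\times(0,1)^{d-2}
\end{equation*}
we have $\sup q\le(a-v)v/k^2$. Hence $J(A_k,A_k')\to\psi'(0)(a-v)v$. So we can fix $k$ such that $J(A_k,A_k')>J(B,B')$, where $B$ and $B'$ are the centred balls with measures $a-v$ and $v$.

As $t\to\infty$,
\begin{equation*}
\E\,\varphi\big(|A\cup(\beta(t)+A')|\big)=\varphi(a)-(2\pi t)^{-d/2}\big(J(A,A')+o(1)\big).
\end{equation*}
Therefore we can fix $t$ such that
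\begin{equation}\label{e20}
\E\,\varphi\big(|A_k\cup(\beta(t)+A_k')|\big)<\E\,\varphi\big(|B\cup(\beta(t)+B')|\big).
\end{equation}
Let $D_0=A_k$, $D_t=A_k'$, and $D_s=B(0,\varepsilon)$ for $0<s<t$. The Brownian path has measure $0$ a.s., and $\max_{s\le t}|\beta(s)|$ has moments of all orders. By dominated convergence the two sides of \eqref{e19} tend to the corresponding sides of \eqref{e20} as $\varepsilon\downarrow0$. So \eqref{e19} fails for all small $\varepsilon$.
\end{proof}

The examples above use sets whose measure varies with time, as is permitted in (Q2). We have not decided whether \eqref{e3} holds when $D_s$ does not depend on $s$, nor whether \eqref{e19} holds for all increasing concave $\varphi$.

\end{document}
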